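\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Atp}{\mathrm{Atp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\lcm}{lcm}

\title{Automorphisms and autotopisms of Latin squares\\ with arbitrarily many cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stones, Vojt\v{e}chovsk\'y and Wanless determined which permutations with at most three nontrivial cycles are automorphisms of Latin squares. We extend their theorem to permutations with at most three nontrivial cycle \emph{lengths}, each occurring any number of times. We also settle all permutations whose order has at most two prime divisors, and all whose cycle lengths form a divisibility chain. For autotopisms we settle prime power orders, where there is exactly one sporadic obstruction, and odd orders with two prime divisors. In every case the answer is an explicit list of arithmetic conditions.
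\end{abstract}

\section{Introduction}

Let $L$ be a Latin square of order $n$, viewed as a set of $n^2$ \emph{entries} (row, column, symbol). We call the rows, columns and symbols \emph{parts} $1$, $2$ and $3$. An \emph{isotopism} $\theta=(\alpha,\beta,\gamma)\in S_n^3$ permutes the three parts, and it is an \emph{autotopism} of $L$ if it preserves the set of entries. If $(\alpha,\alpha,\alpha)$ is an autotopism then $\alpha$ is an \emph{automorphism} of $L$, and of the quasigroup with table $L$. Write $\Atp(n)$ and $\Aut(n)$ for the sets of autotopisms and automorphisms of all Latin squares of order $n$. The problem is to describe these sets by cycle structure.

Fixed points count as cycles, $|z|$ is the length of a cycle $z$, and $v(d)$ is the exponent of $2$ in $d$. Given a positive integer $N$, a cycle is \emph{full} if its length is $N$, and \emph{short} if its length is a proper divisor of $N$. Two short cycles are \emph{linked} if their lengths have least common multiple $N$.

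\subsection{Overview}

Our results on $\alpha\in S_n$ use the following parity condition.
\begin{itemize}
\item[(P)] There is no $N$ for which the cycles of $\alpha$ with length dividing $N$ are odd in number and all have the same positive value of $v(|z|)$.
\end{itemize}

\begin{theo}[Automorphisms with two primes, or a chain of lengths]\label{T:two}
Suppose that the order of $\alpha\in S_n$ has at most two prime divisors, or that the cycle lengths of $\alpha$ are totally ordered by divisibility. For given $N$, let $f$ be the number of points in full cycles, and $s(z)$ the number of points in cycles linked to the short cycle $z$. Then $\alpha\in\Aut(n)$ if and only if {\rm(P)} holds and, for every $N$,
\begin{equation}\label{E:main}
s(z)\le f\ \text{ for all short }z,\qquad\text{and}\qquad \sum_{z\ \mathrm{short}}|z|\,\big(f-s(z)\big)\le f^2 .
\end{equation}
\end{theo}

\begin{theo}[Automorphisms with three nontrivial cycle lengths]\label{T:three}
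Suppose that $\alpha\in S_n$ has at most three cycle lengths other than $1$, and that they are not totally ordered by divisibility. Then $\alpha\in\Aut(n)$ if and only if there are exactly three such lengths $d_1>d_2>d_3$, every two of them have the same least common multiple $N$, and the following hold. Here $n_i$ is the number of points in $d_i$-cycles and $n_\infty$ is the number of fixed points.
\begin{itemize}
\item[(a)] If $d_1=N$, then $n_2,n_3\le n_1$ and $n_1(n_2+n_3+n_\infty-n_1)\le 2n_2n_3$. If $d_1<N$, then $n_1=n_2=n_3$.
\item[(b)] $n_\infty\le\min(n_2,n_3)$.
\item[(c)] Condition {\rm(P)} holds.
\item[(d)] If $n_1=n_2=n_3$, then we do not have $v(d_1)=v(d_2)=v(d_3)=v(n_1)>0$.
\end{itemize}
\end{theo}

Repeated lengths bring in phenomena that cannot occur with three cycles. The cycle structure $15^2{\cdot}10^3{\cdot}6^5{\cdot}1$ belongs to an automorphism although it has no $30$-cycle, while $30{\cdot}10^3{\cdot}6^5{\cdot}1$ is excluded by (d) alone.

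\begin{theo}[Autotopisms of prime power order]\label{T:pp}
Let $\theta\in S_n^3$ have order a power of the prime $p$, and let $F_i(k)$ be the number of points of part $i$ fixed by $\theta^{p^k}$. Then $\theta\in\Atp(n)$ if and only if the following hold for all $k\ge0$.
\begin{itemize}
\item[(a)] The three numbers $F_i(k)$ are equal, or at most one is nonzero.
\item[(b)] If they are equal, then $F_1(k+1)=F_1(k)$ or $F_1(k+1)\ge2F_1(k)$.
\item[(c)] If $p=2$ and all $F_i(k)$ vanish, then the $F_i(k+1)$ are not all odd multiples of $2^{k+1}$.
\item[(d)] The restriction of $\theta$ to the fixed points of $\theta^4$ does not have cycle structure $(4{\cdot}2,\,4{\cdot}2,\,4{\cdot}1^2)$, in any order.
\end{itemize}
\end{theo}

Section~\ref{S:layers} reduces the general problem to independent problems about residues, one for each $N$, and Section~\ref{S:patterns} collects our tools. Section~\ref{S:odd} treats odd $N$ and gives a fourth classification, for autotopisms of odd order (Theorem~\ref{T:odd}). Theorems~\ref{T:pp}, \ref{T:three} and \ref{T:two} are proved in Sections~\ref{S:unlinked}, \ref{S:three} and \ref{S:two} respectively. We do not obtain an explicit classification for all cycle structures; the last section says what remains.

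\subsection{Motivation and literature review}

Wanless \cite{W} classified the automorphisms with one nontrivial cycle, and Falc\'on \cite{F} found $\Atp(n)$ for $n\le11$. The closest earlier work is by Stones, Vojt\v{e}chovsk\'y and Wanless \cite{SVW}. They found $\Atp(n)$ for $n\le17$ with computer assistance, and classified the automorphisms with a single nontrivial length or with at most three nontrivial cycles \cite[Theorems 5.2, 7.1, 8.1]{SVW}. Theorems~\ref{T:two} and \ref{T:three} together contain these three theorems. The triple in Theorem~\ref{T:pp}(d) was noticed in \cite{F,SVW}; what is new is that it has no companions of prime power order. Mendis and Wanless \cite{MW} studied the analogous problem for autoparatopisms.

McKay, Wanless and Zhang \cite{MWZ} showed that no quasigroup of order $n<7034$ has an automorphism of order greater than $n$. An integer with three prime divisors is at least $30$, so Theorem~\ref{T:two} determines $\Aut(n)$ for all $n\le29$.

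Several ingredients are borrowed. Condition (P) comes from the obstruction of Kerby and Smith \cite{KS}. For two primes, the quadratic inequality in \eqref{E:main} is the condition of Browning, Vojt\v{e}chovsk\'y and Wanless \cite{BVW} for overlapping subsquares. The splitting argument in Theorem~\ref{T:crit} follows Hilton's method of outline squares \cite{Hi}. The arrays of Lemma~\ref{L:kotzig} go back to Kotzig \cite{K}, and are close to the odd and even patterns of \cite{SVW}. Our main tool is a theorem of M.~Hall \cite{H}.

\section{Layers}\label{S:layers}

\subsection{Previously known conditions}

We quote \cite[Lemma 3.6, Theorem 3.7, Corollary 5.3]{SVW}.

\begin{lemm}\label{L:known}
Let $\theta$ be an autotopism of a Latin square of order $n$.
\begin{itemize}
\item[(i)] The lengths of the three cycles through an entry have pairwise the same least common multiple.
\item[(ii)] If $\theta^N$ has fixed points in at least two parts, then its fixed rows, columns and symbols form a subsquare, on which $\theta$ induces an autotopism.
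\item[(iii)] If $n$ is even, then some cycle of $\theta$ has length not divisible by $2^{v(n)}$.
\end{itemize}
\end{lemm}

Applying (iii) to the subsquares in (ii) shows that every automorphism satisfies (P).

\subsection{A criterion for all isotopisms}

Divide the cycles of $\theta$ into \emph{classes}, each consisting of cycles of one length in one part. Suppose that two classes in different parts consist of $r$ cycles of length $a$ and $r'$ cycles of length $b$. Their \emph{block} is the multiset made of $rr'$ copies of $\Z_{\gcd(a,b)}$, and its elements are called \emph{cells}. \emph{Layer $N$} consists of the blocks with $\lcm(a,b)=N$.

Take three classes, one from each part, whose lengths $a,b,c$ have pairwise least common multiple $N$. A \emph{triple} for these classes consists of one cell from each of their three blocks, with sum $0$ modulo $\gcd(a,b,c)$. A layer is \emph{solvable} if its cells can be partitioned into triples.

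\begin{theo}\label{T:crit}
Solvability of a layer does not depend on the choice of classes, and $\theta\in\Atp(n)$ if and only if every layer is solvable.
\end{theo}

\begin{proof}
Merging classes clearly preserves solvability. To split a class $X$ of $r$ cycles, form a bipartite multigraph whose edges are the triples involving $X$. Its vertices are the pairs $(Y,u)$, where $u$ is a residue in the block of $X$ and $Y$. If $Y$ has $r'$ cycles then $(Y,u)$ has degree $rr'$, and we split it into $r'$ vertices of degree $r$. By K\"onig's theorem the resulting graph is a union of $r$ perfect matchings. Give one matching to each cycle of $X$.

We may thus assume that the classes are single cycles. Identify a cycle of length $a$ with $\Z_a$, with $\theta$ adding $1$. The orbits on $\Z_a\times\Z_b$ have length $\lcm(a,b)$ and are distinguished by the difference modulo $\gcd(a,b)$. Residues in the three blocks have the form $x-y$, $y-z$, $z-x$ exactly when their sum vanishes modulo $\gcd(a,b,c)$. The orbit of $(x,y,z)$ then has length $N$, and covers each pair in the three corresponding orbits once. By Lemma~\ref{L:known}(i), solutions of all the layers therefore correspond to $\theta$-invariant Latin squares.
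\end{proof}

\subsection{Counting conditions}

Fix $N$, and put the full cycles of each part into one class. A block is \emph{central}, a \emph{side block} or a \emph{corner block} according as it involves $0$, $1$ or $2$ short classes. A triple is \emph{central}, a \emph{border triple} or a \emph{corner triple} in the same three cases. Unless we say otherwise, each short cycle is a class by itself.

Call the layer \emph{tame} if no three short cycles, one from each part, are pairwise linked. For such cycles the numbers $N/|z|>1$ would be pairwise coprime. Hence the layer is tame if $N$ has at most two prime divisors, or if there are no three pairwise incomparable short lengths.

Let $f_i$ count the points of part $i$ in full cycles, and $s_i(z)$ the points of part $i$ in cycles linked to $z$. In a solution of a tame layer, the corner blocks are used up by corner triples. Let $\{i,j,k\}=\{1,2,3\}$. Counting the cells of the side blocks shows that a short cycle $z$ in part $i$ has
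\begin{equation}\label{E:xz}
x_z=|z|\big(f_j-s_k(z)\big)/N=|z|\big(f_k-s_j(z)\big)/N
\end{equation}
border triples. The number of central triples is then
\begin{equation}\label{E:x0}
x_0=f_jf_k/N-\sum_{z\text{ short in part }i}x_z\qquad(i=1,2,3).
\end{equation}
All these expressions are integers. Call any layer \emph{admissible} if the two expressions for each $x_z$ agree, the three expressions for $x_0$ agree, and all are nonnegative. For $\theta=(\alpha,\alpha,\alpha)$ this is exactly \eqref{E:main}. We have shown:

\begin{lemm}\label{L:adm}
A solvable tame layer is admissible.
\end{lemm}

\section{Basic patterns}\label{S:patterns}

A multiset is \emph{uniform} modulo $g$ if it meets all residue classes equally often. It is \emph{zero-sum} modulo $g$ if its size and its sum are divisible by $g$. Both properties are invariant under translation. A uniform multiset of size $kg$ is zero-sum exactly when $g$ is odd or $k$ is even.

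Hall \cite{H} proved that if $b_1,\dots,b_g\in\Z_g$ have sum $0$, then there are orderings $(u_i)$ and $(w_i)$ of $\Z_g$ with $b_i+u_i+w_i=0$ for all $i$. Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved that any $2g-1$ residues modulo $g$ include $g$ with sum $0$. Hence a zero-sum multiset splits into zero-sum multisets of size $g$, and we obtain:

\begin{lemm}\label{L:hall}
Three multisets of equal size, two uniform and one zero-sum modulo $g$, can be arranged into triples with sum $0$ modulo $g$.
\end{lemm}

In particular, a short cycle of length $d$ that is linked to nothing needs only to be given $x_z/d$ sets from its central block, each of size $d$ and zero-sum modulo $d$. We call these sets \emph{packs}. A pack is odd or even according to its size. Any set of $d$ integers that is symmetric about an integer is a pack.

We regard a block of size $\Lambda$ as $\Z_\Lambda$, read modulo the relevant greatest common divisor, so that the complement of an interval is an interval. The block can equally be listed as an arithmetic progression with any starting point and any step coprime to that modulus. All \emph{progressions} have such a step, unless another step is specified. A \emph{punctured interval} is an interval of odd length with its centre, the \emph{gap}, removed. A \emph{split set} consists of two intervals of equal length separated by an odd number of cells.

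\begin{lemm}\label{L:kotzig}
For odd $x$ there are $x$ integer triples with sum $0$ whose three coordinates run through intervals. For even $x$ the same holds with any one chosen coordinate running through a punctured interval instead.
\end{lemm}

\begin{proof}
Each coordinate of the triples
\begin{equation}\label{E:kotzig}
(t,\ t+\ell,\ -2t-\ell)\quad(-\ell\le t\le0),\qquad (t,\ t-\ell-1,\ \ell+1-2t)\quad(1\le t\le\ell)
\end{equation}
runs through $[-\ell,\ell]$. For $x=2\ell$, delete $(-\ell,0,\ell)$.
\end{proof}

Adding constants with sum $0$ to the coordinates lets us put any one of the three sets wherever we wish.

\section{Layers of odd order}\label{S:odd}

\begin{prop}\label{P:odd}
If $N$ is odd and layer $N$ is admissible, then it is solvable.
\end{prop}

\begin{proof}
Take the central triples $(t,t,-2t)$ for $0\le t<x_0$. What remains of each central block is a progression. Cut it into progressions $V_z$ of lengths $x_z$, and give $z$ the border triples $(u,u,-2u)$ with $u\in V_z$. What remains of each side block is again a progression. Cut it into pieces of length $\gcd(|z|,|z'|)$, one for each linked cycle $z'$ in the third part; the lengths add up correctly by \eqref{E:xz}. Each piece is uniform modulo its odd length, hence also zero-sum. Lemma~\ref{L:hall} now supplies the corner triples.
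\end{proof}

With Theorem~\ref{T:crit} and Lemma~\ref{L:adm} this gives:

\begin{theo}[Autotopisms of odd order]\label{T:odd}
Suppose that $\theta\in S_n^3$ has odd order and that all its layers are tame, as happens when its order has at most two prime divisors. Then $\theta\in\Atp(n)$ if and only if every layer is admissible.
\end{theo}

\section{Layers without linked cycles}\label{S:unlinked}

From now on $N=2H$ is even, except where stated. Our first lemma also allows linked cycles, for later use.

\begin{lemm}\label{L:nest}
In a central block that must supply an odd pack, the complement of any interval or punctured interval of size $x_0$ can be divided into all the required packs, together with intervals and split sets of any prescribed sizes, provided the sizes have the right total.
\end{lemm}

\begin{proof}
Let the odd pack have size $d$. If the given set is punctured, form this pack from the gap and the $(d-1)/2$ nearest cells on each side of the set. Otherwise let the pack be an interval. Either way we have filled an interval of odd length. Enlarge it symmetrically, once for each even pack and each split set. The rest is an interval, which we cut into the remaining odd packs, the prescribed intervals and, in the second case, the given interval. A translation puts the given set in its proper position.
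\end{proof}

\begin{prop}\label{P:unlinked}
Suppose that layer $N$ is admissible and has no linked cycles. In {\rm(i)--(iii)} assume that each part has $m\ge1$ full cycles and $u$ points in short cycles. The layer is solvable in each of the following cases.
\begin{itemize}
\item[(i)] Every part has a short cycle of odd length.
\item[(ii)] Every part has a cycle of length dividing $H$, at most one part has a short cycle of odd length, and $(N,m,u)\ne(4,1,2)$.
\item[(iii)] $m$ is even and no cycle has length dividing $H$.
\item[(iv)] Exactly one part has short cycles, and their lengths divide $H$.
\end{itemize}
\end{prop}

\begin{proof}
We need $x_0$ central triples such that the rest of each central block splits into its packs. Case (i) follows from Lemmas~\ref{L:kotzig} and \ref{L:nest}.

In the other cases $x_0$ is even. Call a multiset in $\Z_N$ \emph{symmetric} if it is invariant under negation. A symmetric multiset of even size is a union of pairs with sum $0$ and at most one pair $\{0,H\}$. It therefore splits into even packs of any prescribed sizes with the right total, provided that the pair $\{0,H\}$ is absent or some pack has size dividing $H$.

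\emph{Cases (ii) and (iv).} Let the first central block be the one with odd packs, if there is one; in (iv) let it be the one with packs. By the last paragraph and Lemma~\ref{L:nest}, it suffices that the central triples use $\pm[1,x_0/2]$ in the first block and symmetric multisets in the other two.

Write $x_0=jN+x$ with $0\le x<N$. Lemma~\ref{L:hall} gives $jN$ triples that use $\pm[1,jH]$ in the first block and $j$ copies of $\Z_N$ in each of the others. In (iv) we have $x=0$ and are done. In (ii) each block consists of $m^2>j$ copies of $\Z_N$. Let $\varepsilon=0$ if $2t<H$ and $\varepsilon=1$ otherwise. If $x\le N-4$, add the triples
\[
\pm(jH+t,\ jH+t+\varepsilon,\ -2t-\varepsilon)\qquad(1\le t\le x/2).
\]
These use no residue twice in the second or third block. If $x=N-2$ and $j\le m^2-2$, add instead $\pm(jH+t,jH+t,-2t)$ for $1\le t<H$. These use no residue more than twice.

There remains $x_0=m^2N-2$, that is, $mu=2$. Some part has no odd short cycle, so $m=1$ and $u=2$. Then $H$ is even, and $H\ge4$ by hypothesis. Take $(t,t,-2t)$ for $1\le t<H$, $t\ne2$, and $(t,t+1,-2t-1)$ for $H\le t<N$. The unused pairs are $\{0,2\}$, $\{2,H\}$ and $\{0,-4\}$. Each has even sum, so it serves as one pack of size $2$ or as two of size $1$.

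\emph{Case (iii).} Write $x_0=jN+x$ with $j$ even and $0\le x<2N$. Lemma~\ref{L:hall} gives triples that use $j$ copies of $\Z_N$ in every block. Add $x/2$ of the $N-1$ pairs
\[
\pm(t,t,-2t)\quad(1\le t<H),\qquad \pm(t,t+1,-2t-1)\quad(0\le t<H).
\]
Together these use no residue more than twice in any block. The unused multisets are symmetric and contain each of $0$ and $H$ an even number of times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pp}]
Conditions (a)--(c) are necessary by Lemma~\ref{L:known}, since a proper subsquare has at most half the order of the square. For (d), layer $4$ of the excluded structure needs two central triples. In two of the central blocks the other two cells form a pack of size $2$, so the cells of the two triples differ by $2$. The triples then have the same cell in the third block, which is impossible.

Conversely, assume (a)--(d) and let $N=p^k$. No cycles are linked. If layer $N$ has any blocks, then the $F_i(k)$ are equal. By (a), either all parts have the same number $u$ of points in short cycles, or just one part has short cycles. In the first case $f_1=f_2=f_3\ge u$ by (b). In both cases the layer is admissible, and Proposition~\ref{P:odd} deals with odd $N$.

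For even $N$ we apply Proposition~\ref{P:unlinked}. Use (iv) if just one part has short cycles, and use (iii), with (c), if none has. Otherwise (a) with $k=0$ puts us in case (i) or (ii). The exception $(4,1,2)$ is ruled out by (c) and (d).
\end{proof}

\begin{corol}\label{C:unlinked}
Let $\alpha$ satisfy {\rm(P)}, and let $N$ be any positive integer. If layer $N$ of $(\alpha,\alpha,\alpha)$ is admissible and all its short lengths divide one proper divisor $N'$ of $N$, then it is solvable.
\end{corol}

\begin{proof}
We may assume that $N$ is even and that there are $m\ge1$ full cycles. If some length divides $H$, use case (i) or (ii) of Proposition~\ref{P:unlinked}; the exception would violate (P) for the integer $2$. Otherwise (P), applied to $N$ and to $N'$, shows that $m$ is even, and case (iii) applies.
\end{proof}

This proves Theorem~\ref{T:two} for a chain of lengths.

\section{Automorphisms with three nontrivial cycle lengths}\label{S:three}

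\begin{prop}\label{P:three}
Under the hypotheses and conditions of Theorem~\ref{T:three}, if $d_1=N$ is even then layer $N$ is solvable.
\end{prop}

\begin{proof}
The layer is admissible by (a). Let $\{a,b\}=\{d_2,d_3\}$, and let there be $m$, $m_a$, $m_b$ and $c$ cycles of lengths $N$, $a$, $b$ and $1$. In each part, put the $a$-cycles into one class and the $b$-cycles into another. Set $g=\gcd(a,b)$, $h_a=N/a=b/g$ and $h_b=N/b=a/g$. The two classes have
\[
x_a=m_ag(mh_b-m_b),\qquad x_b=m_bg(mh_a-m_a)
\]
border triples. These leave $m_am_bg$ cells, the \emph{remainder}, in each side block. A corner block is to be matched with two remainders. By Lemma~\ref{L:hall}, it suffices that one is uniform and the other zero-sum modulo $g$.

Call the class of $a$-cycles \emph{good} if $g$ is odd or $m_amh_b$ is even. This means that its entire side blocks are zero-sum modulo $g$. We have three ways to extend a set $V$ of $x_a$ central cells to border triples, and likewise for $b$.
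\begin{itemize}
\item[(W1)] \emph{The class is good and $V$ is an interval.} Use Lemma~\ref{L:kotzig}, putting any punctured interval in a side block of our choice. The remainder there is zero-sum, and the other remainder is uniform.
\item[(W2)] \emph{$g$ is even and $V$ is a split set.} Let $x_a=2k$, and let the two intervals start at $w$ and $w'$. Use $(w+t,\ t,\ -w-2t)$ and $(w'+t,\ k+t,\ -w'-k-2t)$ for $0\le t<k$. The second coordinates form an interval. As $w'+k-w$ is odd, the third coordinates form one progression of step $2$ in each parity class. So both remainders are uniform.
\item[(W3)] \emph{$V$ is an interval of odd length together with a cell congruent to its centre modulo $a$.} Use \eqref{E:kotzig} and $(0,\ell+1,-\ell-1)$. Both remainders are intervals, hence uniform.
\end{itemize}
The \emph{cyclic rule} is to give each class in part $i$ a uniform remainder in its side block with part $i+1$, and a zero-sum remainder in its side block with part $i+2$ (indices modulo $3$). Every corner block then receives one remainder of each kind. The central triples come from Lemma~\ref{L:kotzig} unless we say otherwise.

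\emph{Case I: $g$ is odd or $m_am_b$ is even.} Uniform remainders are now zero-sum, so all three methods can follow the cyclic rule. If $c>0$, apply Lemma~\ref{L:nest}, with (W1) for odd $g$ and (W2) for even $g$.

Let $c=0$. By (P), $m_a$ is even if $a$ is, and $m_b$ is even if $b$ is. So both classes are good. Intervals and (W1) suffice, except when $x_0>0$ is even and one central block contains a punctured interval. Let that block have size $\Lambda=m^2N$ and its gap at $0$. Assume $v(a)\le v(b)$. Then $h_b$ is odd, and $m_b$, $x_b$ and $x_a$ are even.

If $x_a>0$ then $a$ divides $\Lambda/2$, since otherwise $v(a)=v(N)$ and $m$ is odd, contrary to (P). Apply (W3) to $a$, using the gap and an interval centred at $\Lambda/2$. A split set is left for $b$. If $g$ is even, use (W2). If $g$ is odd, divide the $b$-cycles into two classes of equal size and use (W1) for each; the remainders of $a$ can be divided accordingly.

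If $x_a=0$ then $m_b=mh_b$, so $m$ is even and $b$ divides $\Lambda/2$. Apply (W3) to $b$ if $x_b>0$. If $x_b=0$ as well, the entire central blocks form triples by Lemma~\ref{L:hall}.

\emph{Case II: $g$ is even and $m_am_b$ is odd.} Here $c>0$ by (P). If $m$ is even, use (W1), the cyclic rule and Lemma~\ref{L:nest}. So let $m$ be odd. Since $h_a$ and $h_b$ are coprime, we may name the lengths so that $h_b$ is odd and, if possible, $x_a>0$.

\emph{Case II(a): $x_a>0$.} We have $x_a=2\ell$ with $g\mid\ell$. Take the triples \eqref{E:kotzig} other than $(-g/2,\ \ell-g/2,\ g-\ell)$, with the first two coordinates in the side blocks. In each side block, both the used cells and the whole block have sum $g/2$ modulo $g$. So both remainders are zero-sum. The central cells of these triples form an interval of odd length with one cell missing, and we give that cell to a fixed point. Place a split set for $b$ around this interval and use (W2). Finally, $x_0\equiv c\pmod 2$. So if the central triples leave a gap, a second fixed point is available to fill it. The other cells go to fixed points.

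\emph{Case II(b): $x_a=0$.} If $h_a$ were odd then our choice of names would give $x_b=0$, contradicting (d). So $h_a$ is even, and every class of $b$-cycles is good. As $m_b=mh_b\ge3$ is odd, we can divide the $b$-cycles into three classes of odd size. Use (W1) for the first two, with their zero-sum remainders on opposite sides, and (W2) for the third. Lemma~\ref{L:nest} provides the central cells.

Each side block of $a$ is untouched, and is to be matched with three remainders, one zero-sum and two uniform. Give the first a uniform set. The rest of the block consists of an even number of copies of $\Z_g$ when read modulo $g$. It therefore splits into zero-sum sets for the other two.
\end{proof}

Note that the construction in Case II(b) works with any unlinked cycles in place of the fixed points, provided that one has odd length.

\begin{proof}[Proof of Theorem~\ref{T:three}]
Suppose $\alpha\in\Aut(n)$. Applying Lemma~\ref{L:known}(i) to two incomparable lengths produces a third nontrivial length, with pairwise least common multiples equal. Lemma~\ref{L:adm} gives (b), and gives (a) when $d_1=N$. If $d_1<N$, then three blocks of sizes $n_1n_2/N$, $n_2n_3/N$ and $n_3n_1/N$ must be matched with each other, so $n_1=n_2=n_3$. Whenever these numbers are equal, the rows in $d_2$-cycles and the columns in $d_3$-cycles form a subsquare on the symbols in $d_1$-cycles. So (d) follows from Lemma~\ref{L:known}(iii).

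Conversely, every layer other than $N$ is solvable by (b), Proposition~\ref{P:odd} and Corollary~\ref{C:unlinked}. If $d_1=N$, use Proposition~\ref{P:odd} or \ref{P:three} for layer $N$. If $d_1<N$, put cycles of equal length in one class. The layer consists of six sets of three blocks, each block of size $n_1^2/N$ and uniform modulo $g=\gcd(d_1,d_2,d_3)$. Lemma~\ref{L:hall} applies unless $g$ is even and
\[
\frac{n_1^2}{Ng}=\frac{n_1}{d_i}\cdot\frac{n_1}{d_j}\cdot\frac N{d_k}
\]
is odd. This formula holds whenever $\{i,j,k\}=\{1,2,3\}$, so the exception is excluded by (d).
\end{proof}

\section{Automorphisms whose order has two prime divisors}\label{S:two}

We will correct parities with the following observation.

\begin{lemm}\label{L:euler}
Let $\Gamma$ be a connected loopless multigraph with even degrees. Suppose that an element of $\Z_2$ is prescribed for some, but not all, of the edges. Then the ends of the edges can be labelled from $\Z_2$ so that both labels occur equally often at each vertex, and the two labels on an edge have the prescribed sum whenever there is one.
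\end{lemm}

\begin{proof}
Follow an Euler circuit, starting at the head of an edge with no prescription. On passing through a vertex use opposite labels, and on passing along an edge obey any prescription. The circuit closes along the unprescribed edge.
\end{proof}

By Lemma~\ref{L:adm}, Proposition~\ref{P:odd} and Corollary~\ref{C:unlinked}, the next result completes the proof of Theorem~\ref{T:two}.

\begin{prop}
Let $\alpha$ satisfy {\rm(P)}, and let $N=2^e\nu$, where $e\ge1$ and $\nu>1$ is a power of an odd prime $q$. If layer $N$ is admissible and has linked cycles, then it is solvable.
\end{prop}

\begin{proof}
Let $D=2^{e-1}$. We write residues modulo $N$ as a \emph{level} in $\Z_{2^e}$ and a \emph{colour} in $\Z_\nu$. Let $\cA$ be the set of short cycles of $\alpha$ with length divisible by $\nu$, let $\cB$ be the set with length divisible by $2^e$, and let $\cC$ be the rest. The linked pairs are those with one member in $\cA$ and one in $\cB$. Let there be $m$ full cycles, and let $\cA$, $\cB$, $\cC$ cover $A\nu$, $2^eB$ and $c$ points. Put $r=m2^e$ and $k=m\nu$. Admissibility says that
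\[
A\le r,\qquad B\le k,\qquad x_0=R-mc\ge0,\quad\text{where } R=AB+(r-A)(k-B).
\]
If $\cC$ is empty then $B$ is even, by (P) for $N/q$. We postpone to Step 5 the \emph{exceptional case} in which $e=2$, $m=1$ and $\cA$ is a single cycle of length $2\nu$.

\emph{Step 1: the levels.} We choose $r$ triples of levels, called \emph{tracks}, so that each level occurs $m$ times in each coordinate. We also \emph{mark} $A$ of the tracks. The following will hold.
\begin{itemize}
\item[(T1)] For each coordinate, the marked tracks can be shared out so that a cycle of length $2^t\nu$ in $\cA$ gets $2^t$ tracks, with sum $0$ modulo $2^t$ in that coordinate.
\item[(T2)] Each track has sum $0$, except that for odd $m$ the tracks in a set called the \emph{core} need only have sum $0$ modulo $D$. The core contains a marked track. In each coordinate of the core, the levels $w$ and $w+D$ occur equally often. Any two coordinates of the core, read modulo $D$, are the edges of a connected bipartite multigraph.
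\end{itemize}

For $e=1$ let $\Pi$ be empty. For $e\ge3$ let $\Pi$ consist of the following triples and their negatives:
\begin{gather*}
(t,\,t+1,\,-2t-1)\quad(1\le t<D/2,\ t\ne D/4),\qquad (t,\,t,\,-2t)\quad(D/2<t<D),\\
(D/4,\,-D/4-1,\,1),\qquad (D/2,\,1,\,-D/2-1).
\end{gather*}
Each level other than $0$ and $D$ occurs once in each coordinate of $\Pi$. For $e\ne2$ take $m$ copies of $\Pi$ and $\lfloor m/2\rfloor$ copies of $(0,0,0)$, $(0,D,D)$, $(D,0,D)$, $(D,D,0)$. If $m$ is odd, add the core $\{(0,0,0),(D,D,D)\}$. For $e=2$ and even $m$, take $m/2$ copies of
\[
\pm(1,1,2),\quad\pm(1,0,3),\quad\pm(0,1,3),\quad(2,2,0),\quad(2,2,0).
\]
We call these the \emph{paired cases}. A track is \emph{special} if its entries lie in $\{0,D\}$. Order the tracks in pairs, each either special or of the form $\pm\rho$. Begin with a special pair, which is the core if $m$ is odd. For even $A$, mark the first $A$ tracks. For odd $A$, mark the first $A+1$ except the second. Giving whole pairs to the cycles of even length verifies (T1).

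For $e=2$ and odd $m$, take $m$ tracks of each of the \emph{types} $000$, $011$, $101$, $110$ modulo $2$. Lift them to $\Z_4$ so that each level occurs $m$ times in each coordinate. All tracks belong to the core. If $A$ is even and $(m,A)\ne(1,2)$, choose the marks so that the numbers of marked tracks of the four types have equal parity. Each coordinate then has an even number of marked tracks of each parity. Otherwise mark arbitrarily. Property (T1) follows by pairing off entries of equal parity, except when $(m,A)=(1,2)$. In that case $\cA$ consists of two cycles of odd length, and (T1) is trivial.

\emph{Step 2: border and corner triples.} Give each track $k$ \emph{slots}. A slot consists of one cell in each central block, with the levels of the track and with colours $(t,t,-2t)$. Here $t$ runs through a $k$-term progression, chosen for each track in Step 3. The slots partition the central blocks. The first $B$ slots of a marked track, and the first $k-B$ of an unmarked one, are \emph{free}. There are $R$ free slots.

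A cycle of length $2^e\mu$ in $\cB$ takes $\mu$ consecutive non-free slots from each unmarked track. Extend its central cell of colour $u$ to a border triple, using the levels of the track and the colours $(u,u,-2u)$. The levels of core tracks will be corrected in Step 4. Each side block retains one cell of each colour modulo $\mu$ for each marked track. By (T1), these cells split into a zero-sum set modulo $2^t\mu$ for each cycle of length $2^t\nu$ in $\cA$.

A cycle of length $2^t\nu$ in $\cA$ takes, in each central block, the non-free cells of the tracks assigned to it by (T1). Hall's theorem in $\Z_{2^t}$ gives these tracks distinct levels in each side block. Again use the colours $(u,u,-2u)$. At each level of a side block a $B$-term progression remains. So the side block retains a uniform set modulo $2^t\mu$ for each cycle of length $2^e\mu$ in $\cB$. Lemma~\ref{L:hall} now gives all corner triples.

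\emph{Step 3: the packs.} We list the free slots, and choose the progressions so that $t$ increases by $1$ along the list. The packs for $\cC$ take consecutive runs from the start of the list, the same in all three blocks. All other free slots become central triples. The colours of a pack automatically sum to $0$ modulo the odd part of its size. So it suffices that the levels of each even pack sum to $0$ modulo $D$.

In the paired cases, list the special tracks first, starting with the first track. Then list the pairs $\pm\rho$, alternating between the two tracks of a pair, whose progressions have step $2$. Suppose that the special tracks have an odd number of free slots. Then $R$ is odd, so there is an odd pack or $x_0>0$. Accordingly, begin with an odd pack or omit the first slot from the list. In any case, continue with the even packs and finish with the remaining odd ones. No even pack separates two opposite slots, as required.

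Now let $e=2$ and $m$ be odd. Suppose first that $x_0\ge3$ or that there is no even pack. List the tracks type by type, starting with a marked track. If there is an even pack, omit the last free slot of each of the first three types that has an odd number of free slots. Allocate the even packs first. Each then contains an even number of slots of each type.

Suppose instead that $x_0\le2$ and there is an even pack. Choose one coordinate of the tracks, and use it for the levels in all three central blocks. Step 2 still applies, with this coordinate playing the central role for each part. We may also add $1$ to this coordinate and subtract $1$ from another. The slots now have two types, $000$ and $111$, and either may be made type $000$. List that type first, make the first $x_0$ slots central, and allocate the packs after them. We need the number $R_0$ of free slots of type $000$ to be at least $x_0$. We also need $R_0-x_0$ to be even, unless an odd pack is available to be placed first.

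As $k$ is odd, the number of free slots of a type has the parity of its number of marked tracks. If there is no odd pack and $x_0=1$, then $R$ is odd, and we take the type with an odd number of free slots. Otherwise take the larger type, so that $R_0\ge R/2\ge(x_0+2)/2\ge x_0$. If there is no odd pack then $x_0$ and $A$ are now even, and we choose the coordinate to have an even number of marked tracks of each parity. This is possible also for $(m,A)=(1,2)$, since any two of the four types agree in some coordinate. The central slots have distinct colours. So, after exchanging levels $0$ and $2$ between cells of equal colour, they have levels $(0,0,0)$. In this situation only the last paragraph of Step 4 is needed.

\emph{Step 4: correcting the core.} Let $m$ be odd. The first track in the list is a marked core track. Change its colours to $(t,\,t+\kappa,\,-2t-\kappa)$, where $\kappa=1$ if all packs lie in this track, and $\kappa=\nu/q$ otherwise. This does not harm the construction for $\cA$. Nor does it harm the packs, because the odd part of every pack size divides $\nu/q$.

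Let $\Gamma$ be the bipartite multigraph whose edges are the slots of core tracks. The ends of an edge record its level modulo $D$ and its colour, in the first and second central blocks. The graph in (T2) is connected and has even degrees, so the first track lies on a cycle of it. Going round that cycle changes the colour by $\pm\kappa$. Hence the components of $\Gamma$ correspond to the cosets of $\kappa\Z_\nu$.

Every component contains a slot that is not central. Indeed, if $\kappa=1$ then the first track contains a pack, or else $\cC$ is empty and $B<k$ by parity. In the other case the first track has at most one central slot, and at least $q$ slots in each component. Apply Lemma~\ref{L:euler}, with a label specifying which of $w$ and $w+D$ is the level of a cell. We can thus redistribute the levels in the first two blocks so that every central slot has sum $0$. Levels have changed only by multiples of $D$, which is immaterial to $\cA$ and $\cC$.

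Finally, fix a cycle in $\cB$, a part and a colour. Apply Lemma~\ref{L:euler} to the graph in (T2) for the two side blocks, with prescriptions on the unmarked core tracks. Whatever the central levels now are, this makes the border triples sum to $0$. The retained cells are unchanged modulo $D$, so the corner triples still exist.

\emph{Step 5: the exceptional case.} Here $N=4\nu$ and $x_0=2\nu-c$. By (P) for $2\nu$ and for $2\nu/q$, some cycle in $\cC$ has odd length.

Suppose that $B<\nu$. Lemmas~\ref{L:kotzig} and \ref{L:nest} partition three copies of $\Z_{2\nu}$ into $x_0$ triples and the packs for $\cC$. Doubling uses up the even residues in the central blocks. Write the odd residues as $1+2u$ with $u\in\Z_{2\nu}$.

Give a cycle of length $4\mu$ in $\cB$ the values of $u$ from $\mu$ of the pairs $\pm1,\dots,\pm B$. Hall's theorem in $\Z_{2\mu}$ gives triples $(u,w,w')$ with sum $0$, and hence border triples $(1+2u,\,2w,\,2w'-1)$. Each side block retains one parity class of $\Z_{4\mu}$, which is zero-sum modulo $2\mu$. The remaining central cells are all odd, and their colours form two progressions of length $\nu-B$. So the cycle in $\cA$ and the corner triples can be treated as in Step 2.

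If $B=\nu$, then the lengths in $\cB$ can be divided into $q$ groups, each with total $N/q$. Replace each group by one cycle of length $N/q$. The construction in Case II(b) of Proposition~\ref{P:three} solves the resulting layer, with $a=N/2$ and $b=N/q$. Now replace a cycle of length $4q\mu$ by a class of $q$ cycles of length $4\mu$. Each of its blocks becomes $q$ times as many copies of a quotient group, and reducing the residues preserves the solution. Repeating this, with Theorem~\ref{T:crit}, recovers $\cB$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:crit} applies to every isotopism. For isotopisms of a given order, it is an integer linear system whose number of unknowns is bounded independently of $n$. We have solved this system explicitly only for the families described above.

Two things stand between these results and a full classification. First, we have not treated every tame layer of even order; for example, autotopisms of order $6$ that are not automorphisms remain. Second, in a layer that is not tame, the numbers of triples of each kind need not be forced, and admissibility need not be necessary. For odd order, we know of no obstruction other than counting.

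\begin{prob}
Let $N$ be odd. Suppose that the cells of layer $N$ can be partitioned into triples when the condition on their sums is ignored. Must the layer be solvable?
\end{prob}

Proposition~\ref{P:odd} gives a positive answer for tame layers, and in particular for every odd $N<105$.

\end{document}
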